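# THE NUMBER AND THE SIZE OF THE EVOLUTIONARILY STABLE STRATEGIES OF RANDOM GAMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the payoffs of a symmetric $n\times n$ game be independent with distribution $F$. We determine how many evolutionarily stable strategies (ESS) the game has, counting supports of all sizes, and how large a support can be. For normal payoffs, the largest support has size $(2/\log3)\log\log n+O(1)$ and there are $\exp\{(1+o(1))(\log\log n)^2/(4\log 3)\}$ ESS. For uniform payoffs, the largest support has size asymptotic to $2^{-1/3}(\log\log n)^{2/3}$, the number of ESS is asymptotic to a constant times $\log n$, and the support size of a typical ESS has a limit distribution. For every log-concave density, all supports have size $O((\log\log n)^2)$, and this order is optimal.

## 1. Introduction

An *evolutionarily stable strategy* (ESS), as defined by Maynard Smith and Price [19], is a state of a population that no rare mutant can invade. Its support is the set of types that coexist in that state. Suppose that the payoffs of a large game are drawn independently from a distribution $F$. Is there an ESS? How many are there? How many types can one of them contain? These questions go back to Haigh [11–13]; see [8] for a survey.

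Hart, Rinott and Weiss [14] answered the first question for distributions with exponential or lighter tails, by showing that the number of ESS with a support of size 2 tends to infinity. For such supports, stability amounts to two sign conditions. For a support of size $k$, it requires a $k\times k$ random matrix to be negative definite on a hyperplane. This is a rare event, and it is correlated with the equilibrium condition.

Here we treat all $k$ together and answer the other two questions. With probability tending to 1:

- For **normal** payoffs, the largest support has size $\frac{2}{\log3}\log\log n+O(1)$, and almost all ESS have supports of about half this size. The number of ESS grows faster than every power of $\log n$.
- For **uniform** payoffs, the largest support has size $(2^{-1/3}+o(1))(\log\log n)^{2/3}$. There are $(c_*+o(1))\log n$ ESS, and each support size $k\ge2$ accounts for a positive limiting fraction of them.
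- For **every log-concave density**, no support is larger than $C(\log\log n)^2$. The order of this bound cannot be lowered.

The last class contains all the examples of light tails listed in [14]. Thus a large game of this kind has many stable states, but each of them uses extremely few of the available types. The normal and uniform distributions, which fall on the same side of the dichotomy of [14], behave quite differently.

The earlier bounds on the largest support that we know of are much weaker. Haigh [12] obtained a bound of order $n^{2/3}$ for a particular gamma distribution. Kontogiannis and Spirakis [16] proved that supports have size $o(n)$ for uniform and normal payoffs, using the stability condition alone. Haigh [13] showed that the mean number of ESS with a given support size is sensitive to $F$. For heavy tails and fixed support sizes, see [14] and Navon [21]. Kingman [15] and Pittel [22] studied the different model in which the payoff matrix is symmetric.

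As in [1, 14], equilibria correspond to facets of a random polytope, and we count them by the method of Rényi and Sulanke [24] and Raynaud [23]. The main task is to find the probability that a facet is stable. For normal payoffs it is roughly $3^{-k^2/4}$. For uniform payoffs, stability forces all but one of the columns to have comparable scales, and it then costs roughly $\exp(-\sqrt2\,k^{3/2})$.

Section 2 states the results and gives two moment estimates. Section 3 studies the stability of random matrices. Sections 4, 5 and 6 deal with log-concave, normal and bounded payoffs, respectively. Section 7 contains comments and open problems.

## 2. Preliminaries

### 2.1. Evolutionarily stable strategies

Let $R$ be an $n\times n$ payoff matrix. A probability vector $p$ is an ESS if, for every probability vector $q\ne p$, we have $q^\top Rp\le p^\top Rp$, and equality implies $q^\top Rq<p^\top Rq$. It is a *$k$-point ESS* if its support has size $k$.

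Write $\mathbf 1=(1,\dots,1)$ and $H=\{x\in\mathbb R^k:x\cdot\mathbf 1=0\}$. A $k\times k$ matrix $M$ is *stable* if $x^\top Mx<0$ for all nonzero $x\in H$. Principal submatrices of a stable matrix are stable.

Throughout, the entries of $R$ are independent with density $f$, distribution $F$ and tail $G=1-F$. We use the following standard characterization (see [11]). Almost surely, a set $I$ of size $k\geq2$ supports an ESS, necessarily unique, if and only if:

- the rows of $M=R_{I\times I}$ lie on a hyperplane $\{w\cdot x=v\}$ with all $w_j>0$;
- every other row of $R$, restricted to the columns in $I$, lies strictly below this hyperplane; and
- $M$ is stable.

Indeed, ties with rows outside $I$ have probability 0. If $q$ is supported in $I$ and $x=q-p$, then $q^\top Rq-p^\top Rq=x^\top Mx$. Note that the event depends only on the columns in $I$.

### 2.2. ESS of random games

Let $S_k$ be the number of $k$-point ESS, let $S=\sum_kS_k$, and let $K$ be the largest size of the support of an ESS. Clearly $\mathbf ES_1=1$. Put

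$$L:=\log n,\qquad \lambda:=\log\log n .$$

We write "whp" for "with probability tending to 1."

**Theorem 1.** *There is an absolute constant $C$ such that, for every log-concave density, whp*

$$K\le C\lambda^2\qquad\text{and}\qquad\log S\le C\lambda^3 .$$

*Conversely, there are a log-concave density, a constant $c>0$ and a sequence of values of $n$ along which whp $K\ge c\lambda^2$ and $\log S\ge c\lambda^3$.*

**Theorem 2.** *Let $F$ be normal. There is a constant $C$ such that:*

(i) *whp $\left|K-\dfrac{2\lambda}{\log3}\right|\le C$;*

(ii) *$S/\mathbf ES\to1$ in probability, and $\log\mathbf ES=\dfrac{\lambda^2}{4\log3}+O(\lambda)$;*

(iii) *the fraction of ESS whose support size is within $C\sqrt\lambda$ of $\lambda/\log3$ tends to 1 in probability.*

For $\beta\ge1$, let $\mathcal B_\beta$ be the class of log-concave densities with a finite right endpoint $x^*$ such that, for some $A,\delta>0$,

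$$f(x^*-y)=Ay^{\beta-1}\bigl(1+O(y^\delta)\bigr)\qquad\text{as }y\downarrow0 .$$

The uniform density is in $\mathcal B_1$, and the Beta$(\alpha,\beta)$ density with $\alpha\geq1$ is in $\mathcal B_\beta$.

**Theorem 3.** *Let $f\in\mathcal B_\beta$. There are constants $c_k\in(0,\infty)$, depending only on $\beta$ and given by (9) below, with $\log c_k\sim-\sqrt{2\beta}\,k^{3/2}$ as $k\to\infty$, such that, in probability:*

(i) *$K/\lambda^{2/3}\to(2\beta)^{-1/3}$;*

(ii) *$S_k/L\to c_k$ for each $k\ge2$;*

(iii) *$S/L\to c_*:=\sum_{k\ge2}c_k$.*

In particular, the fraction of $k$-point ESS among all ESS converges to $c_k/c_*$.

### 2.3. First moment

Let $X$ be a vector of $k$ independent $F$-distributed variables, and let $M$ have $k$ independent rows distributed as $X$. For a hyperplane $\{w\cdot x=v\}$, put $u=\mathbf P(w\cdot X>v)$, and let $f_w$ be the density of $w\cdot X$.

**Lemma 4.** *Let $\xi\mapsto(w(\xi),v(\xi))$ be a smooth one-to-one parametrization of a $k$-dimensional family of hyperplanes with positive normals. The expected number of $k$-point ESS whose hyperplane is in the family and whose matrix satisfies a condition $\mathcal E$ is*

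$$\binom nk\int(1-u)^{n-k}f_w(v)^k\,\mathbf E\Bigl[\,|\det\partial_\xi(Mw-v\mathbf 1)|;\ M\text{ stable},\ \mathcal E\ \Big|\ Mw=v\mathbf 1\Bigr]d\xi .$$

*Proof.* Given $M$, the other rows lie below the hyperplane with probability $(1-u)^{n-k}$. When $w_k=1$ and $\xi=(w_1,\dots,w_{k-1},v)$, the formula is the change of variables from the last column of $M$ to $\xi$. The expression is invariant under reparametrization and under multiplication of $(w,v)$ by a positive function. □

We write $b(u)=\binom nku^k(1-u)^{n-k}$. This binomial probability satisfies

$$b(u)\le\min\{1,\ (nu)^k,\ (k+1)/(nu)\}. \tag{1}$$

Also, $b(u)\ge k^{-Ck}$ when $2\le k\le n/2$ and $1/3\le nu\le1$.

### 2.4. Second moment

For a set $I$ and $j\in I$, put $g_j=\max_{i\in I}G(R_{ij})$. Call $I$, and an ESS with support $I$, *regular* if $2\le|I|\le L^{0.1}$ and

$$\prod_{j\in I}g_j\le n^{-1}\exp(L^{0.7}),\qquad\max_{j\in I}g_j\le\exp(-L^{0.9}).$$

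**Lemma 5.** *Let $N$ be the number of regular ESS with support size in a given set, which may depend on $n$. Then $\operatorname{Var}N\le\mathbf EN+o(1)$. In particular, if $\mathbf EN\to\infty$, then $N/\mathbf EN\to1$ in probability.*

*Proof.* Disjoint supports give independent events. So it suffices to show that the expected number of intersecting pairs of regular sets $I,J$ with $J\not\subset I$ tends to 0.

For regular $I$, the integers $a_j=\min\{\lfloor\log(1/g_j)\rfloor,\lceil L\rceil\}$ satisfy $\sum a_j\ge L-2L^{0.7}$ and $a_j\ge L^{0.9}-1$. Fix $I$, $J$ and two such vectors $a$, $a'$. Consider the event that $G(R_{ij})\le e^{-a_j}$ on $I\times I$ and $G(R_{ij})\le e^{-a'_j}$ on $J\times J$.

Each of the $m=|I\cup J|$ rows satisfies its conditions with probability at most $n^{-1}\exp(2L^{0.7})$. A row in $I\cap J$ must satisfy the conditions for $I$ and also one in a column of $J\setminus I$. This gives a further factor $\exp(1-L^{0.9})$. So the event has probability at most $n^{-m}\exp(4L^{0.8}+1-L^{0.9})$.

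There are at most $(3n)^m$ choices of $(I,J)$ and $(L+2)^{2L^{0.1}}$ choices of $(a,a')$. The sum over $m\le2L^{0.1}$ tends to 0. □

### 2.5. Notation and standard facts

The letters $C,c$ denote positive constants that may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and $z^-=\max\{-z,0\}$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A possibly nonsymmetric matrix $A$ satisfies $A\prec0$ if its quadratic form is negative definite.

A log-concave variable is *standard* if it has mean 0 and variance 1. We use the following facts.

**(F1)** Sums of independent log-concave variables are log-concave. A standard log-concave $Z$ has a density that is at most 1 everywhere and at least $c$ on $[-c,c]$, and $\mathbf P(|Z|>t)\le Ce^{-ct}$, with absolute constants [18, Section 5].

**(F2)** Let $\Phi$ be a Lipschitz function of independent standard log-concave variables, with $|\nabla\Phi|_2\le\alpha_2$ and $|\nabla\Phi|_\infty\le\alpha_\infty$. Then

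$$\mathbf P(|\Phi-\mathbf E\Phi|\ge t)\le2\exp\bigl(-c\min\{t^2/\alpha_2^2,\ t/\alpha_\infty\}\bigr).$$

This is Talagrand's inequality for two-sided exponential variables (see [3]). It applies because every standard log-concave variable is a $C$-Lipschitz function of such a variable [2].

**(F3)** Let $W$ be a symmetric $d\times d$ matrix whose entries on and above the diagonal are independent, centered and have uniformly exponential tails, with variance 1 off the diagonal. Let $\mu$ be the semicircle law on $[-2,2]$. Then $\|W\|/\sqrt d\to2$, and for every polynomial $q$,

$$\max_{i,j}\Bigl|q(W/\sqrt d)_{ij}-\delta_{ij}\int q\,d\mu\Bigr|\to0 .$$

Both limits hold in probability, uniformly in the laws of the entries ([9, Theorem 2.1] and Cauchy's formula). A $d\times d$ matrix with independent centered entries and bounded fourth moments has expected norm $O(\sqrt d)$ [17].

## 3. The stability of a random matrix

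### 3.1. The cost of stability

The next lemma says that a log-concave matrix is very unlikely to be stable unless its diagonal is very negative. The scales of the columns are arbitrary, which is essential for us. The test matrices in the proof are suggested by the semidefinite programs of Montanari and Sen [20]. The speed $k^{3/2}$ also appears in Bordenave and Caputo [4].

**Lemma 6.** *Let $M_{ij}=m_j+\sigma_jZ_{ij}$ for $i,j\le k$, where $\sigma_j>0$ and the $Z_{ij}$ are independent and standard log-concave. For all $\varepsilon,A>0$ and all $k\ge k_0(\varepsilon,A)$,*

$$\mathbf P(M\text{ stable})\le\mathbf P\Bigl(\sum_iZ_{ii}^-\ge(\sqrt2-\varepsilon)k^{3/2}\Bigr)+e^{-Ak^{3/2}}.$$

*In particular, $\mathbf P(M\text{ stable})\le Ce^{-ck^{3/2}}$ for all $k$, with absolute constants.*

*Proof.* Fix a small $\eta>0$ and assume that $\sigma_1\ge\dots\ge\sigma_k$. Let $B$ consist of the last $\lceil\eta k\rceil$ indices, and let $d=k-|B|$. For $i\le d$, the vector $v_i=e_i-\mathbf 1_B/|B|$ lies in $H$. Define

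$$Y_{ij}=\frac{v_i^\top(M+M^\top)v_j}{\sqrt{\sigma_i^2+\sigma_j^2}},\qquad i,j\le d .$$

The matrix with entries

$$(\sigma_i^2+\sigma_j^2)^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-t\sigma_i^2}e^{-t\sigma_j^2}\,t^{-1/2}dt$$

is positive semidefinite. By the Schur product theorem, $Y\preceq0$ whenever $M$ is stable.

The terms $m_j$ cancel, and $Y=W+E$ with

$$W_{ij}=\frac{\sigma_jZ_{ij}+\sigma_iZ_{ji}}{\sqrt{\sigma_i^2+\sigma_j^2}} .$$

The matrix $W$ is as in (F3), and $W_{ii}=\sqrt2Z_{ii}$. Each $E_{ij}$ is a linear combination of the variables $Z_{li},Z_{lj},Z_{il},Z_{jl}$ with $l\in B$ and $Z_{ll'}$ with $l,l'\in B$. As $B$ contains the smallest scales, the coefficients are at most $2/|B|$ and $2/|B|^2$ in absolute value, respectively. Hence $\mathbf EE_{ij}^2=O(1/k)$.

Choose a polynomial $q$ with $\int q^2d\mu=1-\eta$ and $\int xq^2d\mu>2-3\eta$, and put $C_0=\max_{[-3,3]}q^2$. For $\delta>0$, let

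$$\mathcal Q=\{Q\succeq0:\ Q_{ii}\le1,\ |Q_{ij}|\le\delta\text{ for }i\ne j,\ \|Q\|\le C_0\},$$

$$\Phi=\max_{Q\in\mathcal Q}\ \langle Q,\,Y-\operatorname{diag}W\rangle\ \ge0 .$$

If $M$ is stable, then $\langle Q,Y\rangle\le0$ for all $Q\in\mathcal Q$, and so

$$\Phi\le\sqrt2\sum_iZ_{ii}^-. \tag{2}$$

We first bound $\mathbf E\Phi$ from below. By (F3), with probability tending to 1 the matrix $Q=q(W/\sqrt d)^2$ is in $\mathcal Q$ and satisfies $\langle Q,W\rangle\ge(2-3\eta)d^{3/2}$. Both $\sum|W_{ii}|$ and $\sup_{\mathcal Q}\|Q\|_F\|E\|_F$ have expectation $O(k)$. Therefore $\mathbf E\Phi\ge(2-4\eta)d^{3/2}$ for large $k$.

Next, $\Phi$ is a maximum of linear functions of the $Z_{ij}$. In each of them, the coefficient of $Z_{ij}$ with $i\ne j\le d$ is at most $2|Q_{ij}|$ in absolute value. All other coefficients are $O(k^{-1/2})$, since $\sum_i|Q_{ij}|\le C_0\sqrt d$. So (F2) applies for large $k$ with $\alpha_\infty=2\delta$ and $\alpha_2^2=O(k)$. Taking $\delta$ small gives

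$$\mathbf P(\Phi\le\mathbf E\Phi-\eta k^{3/2})\le e^{-Ak^{3/2}} .$$

Together with (2), this proves the first claim if $\eta$ is small. The second follows from Markov's inequality, since $\mathbf Ee^{c|Z_{ii}|}\le C$. □

### 3.2. Columns of different scales

**Lemma 7.** *Let $M=(m_j+\sigma_jZ_{ij})$ be stable. Let $i,j,l$ be distinct indices with $\sigma_l\le A\sigma_j\le A^2\sigma_i$. Suppose that the entries of $Z$ in the corresponding $3\times3$ principal submatrix are at most $T$ in absolute value. Then*

$$|Z_{ji}-Z_{li}|\le C_AT\sqrt{\sigma_j/\sigma_i}.$$

*Proof.* Let $x=e_i-e_l$ and $x'=e_j-e_l$. Then $x^\top Mx=O(T\sigma_i)$ and $x'^\top Mx'=O(T\sigma_j)$, while

$$x^\top(M+M^\top)x'=\sigma_i(Z_{ji}-Z_{li})+O(T\sigma_j).$$

Apply the Cauchy–Schwarz inequality to the positive definite form $-(M+M^\top)$ on $H$. □

### 3.3. Normal matrices

Let $p_d$ be the probability that a $d\times d$ matrix from the Gaussian orthogonal ensemble (GOE) is negative definite, with $p_0=1$. Put $\kappa=(\log3)/4$. The leading term below is due to Dean and Majumdar [6], and finer expansions are computed in [5]. We deduce the error bound we need from the unitary case.

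**Lemma 8.** $\log p_d=-\kappa d^2+O(d)$.

*Proof.* Deaño and Simm [7, Theorem 1.1] show that the corresponding probability $\tilde p_d$ for the unitary ensemble satisfies $\log\tilde p_d=-2\kappa d^2+O(\log d)$. By Forrester and Rains [10], its eigenvalues are distributed, up to scale, as the even-numbered points in the union of two independent GOE spectra of sizes $d$ and $d+1$. Hence

$$p_dp_{d+1}\le\tilde p_d\le p'_dp'_{d+1},$$

where $p'_d$ is the GOE probability of at most one positive eigenvalue. Since $p_d$ is nonincreasing, it remains to show that $p'_d\le C^dp_d$.

In the joint eigenvalue density, fix $d-1$ negative eigenvalues. The required bound then follows from

$$\int_0^\infty|q(x)|e^{-x^2/2}dx\le C^d\int_{-\infty}^0|q(x)|e^{-x^2/2}dx$$

for polynomials $q$ of degree less than $d$. To see this, let $q^*=\max_{[-\sqrt d,0]}|q|$. Chebyshev's inequality for polynomials gives $|q(x)|\le C^d(1+x/\sqrt d)^dq^*$ for $x>0$, so the left integral is at most $C^dq^*$. By Markov's inequality for polynomials, $|q|\ge q^*/2$ on a subinterval of $[-\sqrt d,0]$ of length $cd^{-3/2}$. So the right integral is at least $c^dq^*$. □

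## 4. Log-concave distributions

### 4.1. Exponential tilts

Increasing affine transformations of the payoffs preserve ESS, so assume that $f$ is standard log-concave. Let $\Theta$ be the open interval of $\theta>0$ for which $\Lambda(\theta)=\log\int e^{\theta x}f(x)\,dx$ is finite. The tilted density $e^{\theta x-\Lambda(\theta)}f(x)$ is log-concave. Denote its mean by $m(\theta)$ and its standard deviation by $\sigma(\theta)$, and put

$$s(\theta)=\theta\sigma(\theta),\qquad\mathcal I(\theta)=\theta m(\theta)-\Lambda(\theta),\qquad a(\theta)=\int_0^\theta\sigma .$$

Then $m'=\sigma^2$ and $\mathcal I'=\theta\sigma^2$. By (F1), $|\Lambda'''|\le C\sigma^3$, that is, $|\sigma'|\le C\sigma^2$.

**Lemma 9.** *We have $a+s\le C(1+\mathcal I)$. If $s\le c$, then $\mathcal I\le Cs^2$.*

*Proof.* The function $1/\sigma$ is $C$-Lipschitz and equals 1 at 0. So $s\ge\theta/(1+C\theta)$, and $1/2\le\sigma\le2$ on an interval $[0,c]$. This gives the second claim. Beyond that interval, $\mathcal I'=sa'\ge ca'$. Finally, $|s'|\le a'+C\mathcal I'$. □

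For $\theta\in\Theta^k$, write $m_j,\sigma_j,s_j$ for the values at $\theta_j$. Let $h_j$ be the standardized tilted density, and put

$$\mathcal I=\sum_j\mathcal I(\theta_j),\qquad|s|^2=\sum_js_j^2,\qquad d\nu=\prod_j\sigma_j\,d\theta_j .$$

Associate with $\theta$ the hyperplane $\theta\cdot x=\sum\theta_jm_j$. For fixed $w>0$, the function $t\mapsto\sum w_jm(tw_j)$ increases from 0 to the right endpoint of $w\cdot X$. So this parametrizes all the relevant hyperplanes with $v>0$.

Tilting gives $u=e^{-\mathcal I}\,\mathbf E[e^{-|s|Z};Z>0]$ for a standard log-concave $Z$. Hence

$$\frac{c\,e^{-\mathcal I}}{1+|s|}\le u\le e^{-\mathcal I}\min\{1,1/|s|\}. \tag{3}$$

Choose an index $*$, depending on $\theta$, with $s_*\ge c\max_js_j$. Under $\mathbf P_\theta$, let the $Z_{ij}$ with $j\neq*$ be independent with densities $h_j$, and put

$$Z_{i*}=-\sum_{j\ne*}\frac{s_j}{s_*}Z_{ij},\qquad M_{ij}=m_j+\sigma_jZ_{ij}.$$

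Let $D$ be the absolute determinant of $Z$ with column $*$ replaced by $\mathbf 1$.

In Lemma 4, the $j$th column of the Jacobian matrix is $\sigma_j(Z_{\cdot j}-s_j\mathbf 1)$. Since $Zs=0$, its absolute determinant is $D|s|^2s_*^{-1}\prod\sigma_j$. On the hyperplane, the density of a row is $e^{-\mathcal I}$ times its tilted density. Thus the expected number of $k$-point ESS with $\theta\in\mathcal A$ that satisfy $\mathcal E$ equals

$$\int_{\mathcal A}|s|\Bigl(\frac{|s|}{s_*}\Bigr)^{k+1}\Bigl(\frac{e^{-\mathcal I}}{|s|u}\Bigr)^kb(u)\ \mathbf E_\theta\Bigl[D\prod_ih_*(Z_{i*});\ M\text{ stable},\ \mathcal E\Bigr]d\nu . \tag{4}$$

### 4.2. The upper bound

Put $P_\theta=\mathbf P_\theta(M\text{ stable})$. Deleting row and column $*$ and applying Lemma 6 gives $P_\theta\le Ce^{-ck^{3/2}}$.

Fix a small constant $c_0$. Call a $k$-point ESS with $k\ge2$ *ordinary* if $k\le L^3$, $v>0$, $|s|\ge c_0$ and $\mathcal I\le2L$.

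**Proposition 10.** *The expected number of ESS with $k\ge2$ that are not ordinary tends to 0. For $\mathcal A\subset\{|s|\ge c_0\}$, the expected number of $k$-point ESS with $\theta\in\mathcal A$ is at most*

$$k^{Ck}\int_{\mathcal A}|s|\,b(u)\,P_\theta^{1-1/k}\,d\nu . \tag{5}$$

*Proof.* In (4) we have $|s|/s_*\le C\sqrt k$, $e^{-\mathcal I}\le C|s|u$ and $h_*\le1$. By Hadamard's inequality and (F1), $(\mathbf E_\theta D^k)^{1/k}\le k^{Ck}$. Hölder's inequality now gives (5).

By Lemma 6, supports of size $k>L^3$ contribute at most $\sum_{k>L^3}Cn^ke^{-ck^{3/2}}=o(1)$.

If $v\le0$ or $|s|<c_0$, then $u\ge c$, by (F1), Lemma 9 and (3). These cases contribute at most $\sum_{k\le L^3}n^k(1-c)^{n-k}=o(1)$.

Finally, Lemma 9 gives

$$|s|\le C(k+\mathcal I),\qquad\nu\{\mathcal I\le x\}\le(C(1+x))^k. \tag{6}$$

If $\mathcal I>2L$, then $b(u)\le(ne^{-\mathcal I})^k\le e^{-k\mathcal I/2}$. By (5) and (6), this case contributes at most $n^{-1}\sum_kk^{Ck}e^{-ck^{3/2}}=o(1)$. □

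*Proof of Theorem 1, upper bounds.* By (5) and (6), the expected number of ordinary $k$-point ESS is at most $\exp(Ck\lambda-ck^{3/2})$. Summing over $k$ shows that, for a large absolute constant $C_1$,

$$\sum_{k>C_1\lambda^2}\mathbf ES_k\to0,\qquad\mathbf ES\le\exp(C_1\lambda^3). \tag{7}$$

Apply Markov's inequality. □

### 4.3. The upper bound is attained

*Proof of Theorem 1, lower bounds.* Let $f=e^{-V}$, where $V$ is continuous, $V'=-1$ on $(-\infty,0)$, and $V'=2l$ on $(l^2,(l+1)^2)$ for $l=0,1,\dots$. Formulas (3) and (4) do not require $f$ to be standard.

Let $\Theta_l=[2l-\frac32,2l-\frac12]$. For $\theta\in\Theta_l$, the tilted density is at most $Ce^{-|x-l^2|/2}$ everywhere, and at least $ce^{-3|x-l^2|/2}$ for $|x-l^2|\le l$. Hence $m=l^2+O(1)$, $\sigma\asymp1$ and $\mathcal I(\theta)=V(l^2)+O(l)\asymp l^3$.

Let $r$ be a large integer and let $k=\lfloor\varepsilon\log^2r\rfloor$, with $\varepsilon$ small. Let $\mathcal A$ consist of the $\theta$ with $\theta_j\in\bigcup_{r\le l\le2r}\Theta_l$ for $j<k$ and $\theta_k\in\Theta_{k^3r}$. Take $*=k$. For large constants $C_2\ll C_3$, let $\mathcal E$ be the event that:

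- $|Z_{kj}|\le1/k$ for $j<k$;
- the off-diagonal part of $(Z_{ij})_{i,j<k}$ has norm at most $C_2\sqrt k$;
- $-Z_{ii}\in[C_3\sqrt k,\,C_3\sqrt k+1]$ for $i<k$.

The three conditions are independent, and (F3) gives $\mathbf P_\theta(\mathcal E)\ge e^{-Ck^{3/2}}$.

On $\mathcal E$ we have $Z_{ik}=O(k^{-2})$ for all $i$, so $h_k(Z_{ik})\ge c$. The matrix $((e_i-e_k)^\top M(e_j-e_k))_{i,j<k}$ differs from $\operatorname{diag}(\sigma_iZ_{ii})$ by $O(C_2\sqrt k)$ in norm, so $M$ is stable. Similarly, $D=|\det(Z_{ij}-Z_{kj})_{i,j<k}|\ge1$. By (3), the expression (4) is therefore at least $e^{-Ck^{3/2}}\int_{\mathcal A}b(u)\,d\nu$.

We have $\nu(\mathcal A)\ge(cr)^{k-1}$, and $\log(1/u)\asymp k^9r^3$ on $\mathcal A$. By the pigeonhole principle, there is an $n$ with $L\asymp k^9r^3$ such that $1/3\le nu\le1$ on a subset of $\mathcal A$ of measure at least $(cr)^{k-1}r^{-4}$. For this $n$, the expected number of ESS from that subset that satisfy $\mathcal E$ is at least

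$$(cr)^{k-1}r^{-4}e^{-Ck^{3/2}}\ge r^{k/2},$$

provided $\varepsilon$ is small.

These ESS are regular. Indeed, $M_{ij}\ge m_j-k$, so Chernoff's bound gives $g_j\le\exp(-\mathcal I(\theta_j)+k\theta_j)$. Here $\mathcal I(\theta_j)\ge cr^3\ge L^{0.95}$, $k\sum\theta_j\le L^{0.4}$, and $e^{-\mathcal I}\le C|s|/n$.

By Lemma 5, whp $S_k\ge r^{k/2}/2$. Since $\lambda\sim3\log r$, the proof is complete. □

## 5. The normal distribution

Let $F$ be standard normal, with density $\varphi$. In view of (7), we assume in this section that $2\le k\le C_1\lambda^2$. All estimates are uniform in this range.

### 5.1. First moment

Apply Lemma 4 to the hyperplanes $e\cdot x=h$, where $h\in\mathbb R$ and $e$ lies in the positive part $\mathbb S_+$ of the unit sphere. Given $Me=h\mathbf 1$, we have $M=h\mathbf 1e^\top+\widetilde M$, where $\widetilde M e=0$ and $\widetilde M$ is a standard Gaussian map from $e^\perp$ to $\mathbb R^k$.

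Let $A$ be $\widetilde M$ followed by the orthogonal projection onto $H$. It is a standard Gaussian matrix of order $d=k-1$, and the Jacobian in Lemma 4 is $\sqrt k\,|\det A|$.

For $x\in H$ we have $x^\top Mx=\langle x,APx\rangle$, where $P$ is the projection from $H$ to $e^\perp$. The singular values of $P$ are $1,\dots,1,t$, with $t=t(e)=e\cdot\mathbf 1/\sqrt k$. Put

$$\omega(t)=\mathbf E\bigl[|\det A|;\ A\operatorname{diag}(1,\dots,1,t)\prec0\bigr].$$

Then

$$\mathbf ES_k=\sqrt k\,B_{n,k}\int_{\mathbb S_+}\omega(t(e))\,de,\qquad B_{n,k}=\binom nk\int\varphi(h)^kF(h)^{n-k}dh. \tag{8}$$

**Lemma 11.** *We have $B_{n,k}\sim(2L)^{(k-1)/2}/k$. All but a fraction $o(1)$ of the integral comes from the range $1/L\le nG(h)\le L$, where $h^2=2L+O(\lambda)$.*

*Proof.* Put $\rho(u)=\varphi(h)/u$, where $u=G(h)$. Then $kB_{n,k}=\mathbf E\rho(U)^{k-1}$, with $U$ distributed as Beta$(k,n-k+1)$. On the stated range, $\rho^2=2L+O(\lambda)$, and $k\lambda/L\to0$.

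The function $\rho$ is decreasing and $\mathbf P(nU>L)\le k/L$, so larger values of $U$ are negligible. For smaller values, use $\mathbf P(nU<e^{-x})\le e^{-kx}$ and

$$\rho(e^{-x}/n)^{k-1}\le(2L+2x+3)^{(k-1)/2}\le C(2L)^{(k-1)/2}e^{kx/(2L)}. \qquad\square$$

**Lemma 12.** *The function $t^k\omega(t)$ is increasing. Moreover, $\omega(t)\le k^{k/2}e^{-\kappa k^2+Ck}$ for all $t\in(0,1]$, and $\omega(t)\ge k^{k/2}e^{-\kappa k^2-Ck}$ for $t\in[1/2,1]$.*

*Proof.* Rescaling the last column of $A$ gives

$$\omega(t)=t^{-k}\,\mathbf E\bigl[|\det A|\exp\{-(t^{-2}-1)|A_{\cdot d}|^2/2\};\ A\prec0\bigr],$$

which proves the first claim.

The event in the definition of $\omega(t)$ implies that the leading submatrix of $A$ of order $k-2$ is negative definite. Hölder's and Hadamard's inequalities give $\omega(t)\le(C\sqrt k)^{k}p_{k-2}^{1-1/k}$. Lemma 8 now yields the upper bound.

For the lower bound, write $-A=A_s+A_a$, with independent symmetric and antisymmetric parts. Given $A_s\succ0$, diagonalize it, which does not change the law of $A_a$. Expand $\det(A_s+A_a)$ in the principal minors of $A_a$. All terms are nonnegative, and a minor of even order $j$ has mean $(j-1)!!\,2^{-j/2}$.

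Keep the terms of order $d$ if $d$ is even, and those of order $d-1$ if $d$ is odd. In the latter case there is a factor $\operatorname{tr}A_s\ge\|A_s\|_F$, and $\|A_s\|_F$ is independent of the event $A_s\succ0$. In both cases, $\omega(1)\ge k^{k/2}e^{-Ck}p_d$.

Now weight the law of $A$ by $|\det A|\,1_{\{A\prec0\}}$. The weight is homogeneous of degree $d$, so $\|A\|_F^2$ becomes $\chi^2$ with $d^2+d$ degrees of freedom. By symmetry, $|A_{\cdot d}|^2$ then has mean $k$. Jensen's inequality gives $\omega(t)\ge e^{-3k/2}\omega(1)$ for $t\ge1/2$. □

**Proposition 13.** $\log\mathbf ES_k=\frac12(k-1)\lambda-\kappa k^2+O(k)$.

*Proof.* The area of $\mathbb S_+$ is $k^{-k/2}e^{O(k)}$. For uniform $e$, we have $t(e)\to\sqrt{2/\pi}$ in probability as $k\to\infty$, so $t(e)\ge1/2$ on a fraction of $\mathbb S_+$ bounded away from 0. Combine (8) with Lemmas 11 and 12. □

### 5.2. Concentration

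**Lemma 14.** *The expected number of regular $k$-point ESS is $(1-o(1))\mathbf ES_k$.*

*Proof.* Normalize the measure on $(h,e,\widetilde M)$ in Lemma 4 to a probability. By Lemma 11, whp $h>0$ and $h^2=2L+O(\lambda)$. By homogeneity, as above, $\|\widetilde M\|_F^2$ is $\chi^2$ with $d^2+2d$ degrees of freedom. So whp $\|\widetilde M\|_F\le L^{0.1}$.

We claim that whp $\min_je_j\ge L^{-0.04}$. Write $e=(z,e')/\sqrt{1+z^2}$, where $e'$ is a positive unit vector. Given $e'$, the density of $z$ is proportional to $(1+z^2)^{-k/2}\omega(t)$, where

$$t=\frac{z+e'\cdot\mathbf 1}{\sqrt{k(1+z^2)}},\qquad1\le e'\cdot\mathbf 1\le\sqrt k .$$

On $0\le z\le1/k$, the quantity $t$ increases, by a factor of at most $1+1/k$ in all. By the first claim of Lemma 12, the density at any point of this interval is at least $c$ times the density at any earlier point. Thus $\mathbf P(e_1<L^{-0.04})\le CkL^{-0.04}$, and a union bound proves the claim.

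On these events, $M_{ij}\ge he_j-L^{0.1}\ge L^{0.46}$. Since $G(x)\le e^{-x^2/2}$ for $x\geq0$, we get $g_j\le\exp(-L^{0.92}/2)$ and $\prod g_j\le\exp(-h^2/2+khL^{0.1})$. So the ESS is regular. □

*Proof of Theorem 2.* Proposition 13 can be written in two ways:

$$\log\mathbf ES_k=-\kappa k\Bigl(k-\frac\lambda{2\kappa}\Bigr)-\frac\lambda2+O(k)=\frac{\lambda^2}{16\kappa}-\kappa\Bigl(k-\frac\lambda{4\kappa}\Bigr)^2+O(k+\lambda).$$

Let $C$ be large. The first form gives $\mathbf ES_k\le e^{-k}$ for $k\ge\lambda/(2\kappa)+C$, and $\mathbf ES_k\ge e^k$ for $k=\lfloor\lambda/(2\kappa)-C\rfloor$. With (7) and Lemmas 14 and 5, this proves (i).

The second form gives the estimate of $\mathbf ES$ in (ii). Lemmas 14 and 5 then give $S/\mathbf ES\to1$. The second form also shows that the sizes with $|k-\lambda/(4\kappa)|>C\sqrt\lambda$ contribute $o(\mathbf ES)$, which proves (iii). □

## 6. Bounded payoffs

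In this section $f\in\mathcal B_\beta$ and $\gamma=\sqrt{2\beta}$. Constants may depend on $f$.

### 6.1. The upper bound

We use the setting of Section 4. Note that $f(x^*-y)\le Cy^{\beta-1}$ for all $y>0$. Under the tilt $\theta\to\infty$, the density of $\theta(x^*-X_1)$ therefore converges to the Gamma$(\beta)$ density and is dominated by $Cy^{\beta-1}e^{-y}$. It follows that $s(\theta)\to\sqrt\beta$ and that, for all $\theta>0$,

$$\sigma(\theta)\asymp\frac1{1+\theta},\qquad\mathcal I(\theta)=\beta\log(1+\theta)+O(1),\qquad\theta(x^*-m(\theta))\le C .$$

The standardized tilted variable satisfies $Z^-\le\theta(x^*-X_1)/s(\theta)$. So, for each $\varepsilon>0$, the moment $\mathbf E\exp\{(1-\varepsilon)\sqrt\beta Z^-\}$ is bounded for large $\theta$.

Put $t_j=\log(1+\theta_j)$. Every ordinary ESS has $\min_jt_j\le CL$.

**Proposition 15.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $k\geq2$ and $x>0$, the expected number of ordinary $k$-point ESS with $\min_jt_j\le x$ is at most*

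$$C_\varepsilon\bigl(e^{-ck^{3/2}}+x\,e^{-(\gamma-\varepsilon)k^{3/2}}\bigr).$$

*Proof.* At the cost of a factor $k!$ in (5), assume that $t_1\le\dots\le t_k$. We may take $*=k$. We have $d\nu\le C^kdt$, $|s|\le C\sqrt k$ and $u=\exp(-\beta\sum t_j+O(k))$. By (1),

$$b(u)\le C^k\exp\Bigl(-\Bigl|\beta\sum t_j-L\Bigr|\Bigr).$$

We use two bounds on $P_\theta$. First, $P_\theta\le Ce^{-ck^{3/2}}$ always. If $t_1$ exceeds a constant depending on $\varepsilon$, then Lemma 6 and the moment bound above improve this to $P_\theta\le C_\varepsilon e^{-(\gamma-\varepsilon/2)k^{3/2}}$.

Second, for $k\ge3$, let $T=\max_{i,\,j<k}|Z_{ij}|$, so that $|Z_{ik}|\le CkT$. Put $\rho=e^{t_1-t_{k-1}}\asymp\sigma_{k-1}/\sigma_1$. By Lemma 7, stability implies $|Z_{k-1,1}-Z_{k1}|\le CkT\rho^{1/2}$. Distinguishing whether $T>\rho^{-1/4}$ and using (F1), we get $P_\theta\le Ck^2\rho^{1/4}$.

In (5), write $P_\theta^{1-1/k}=P_\theta^{1-2/k}P_\theta^{1/k}$. Apply the first bound to the first factor and the second bound to the second factor. The integral over $t_k$ is at most $C^k$. The integral of $\rho^{1/(4k)}$ over the ordered variables $t_2,\dots,t_{k-1}$ is $(4k)^{k-2}$. Integrating over $t_1\le x$ gives the result, since $k^{Ck}=e^{o(k^{3/2})}$. For $k=2$, only the integrals over $t_k$ and $t_1$ occur. □

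### 6.2. Supports of fixed size

Now change the normalization so that $x^*=0$ and $A=\beta$. The hyperplane of an ESS has the form $-\sum x_j/y_j=1$, with $y_j=e^{-\tau_j/\beta}$. Call it *shallow* if all $\tau_j\ge L^{0.95}$.

In terms of the tilts, $y_j\le Ck/\theta_j$. So an ordinary ESS that is not shallow has $\min_j t_j\le CL^{0.95}$. By Proposition 15, the expected number of these, over all $k$, is $o(L)$.

Let $\Delta$ be a $k\times k$ matrix with independent Dirichlet$(\beta,\dots,\beta)$ rows, and put

$$\psi(y)=\mathbf E\bigl[|\det\Delta|;\ -\Delta\operatorname{diag}(y)\text{ stable}\bigr].$$

This function is symmetric and homogeneous of degree 0. Define

$$c_k=k^{k-1}\int_{\mathbb R^{k-2}}\psi\bigl(1,e^{-z_2/\beta},\dots,e^{-z_{k-1}/\beta},0\bigr)\,dz. \tag{9}$$

Taking $\Delta$ near the identity shows that $c_k>0$. For $\beta=1$ one finds $c_2=1/3$, in agreement with the count of edges in [24].

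Let $k\le L^{0.1}$ and consider a shallow hyperplane. On and above it, the density of a row is $\prod_j\beta|x_j|^{\beta-1}$, up to a factor $1+o(1/k)$. To the same precision,

$$u=\alpha_ke^{-\sum\tau_j},\qquad\alpha_k:=\Gamma(\beta+1)^k/\Gamma(k\beta+1),$$

and the density of $-\sum X_j/y_j$ at 1 is $k\beta u$. The conditional density of $M$ is $1+o(1)$ times that of $-\Delta\operatorname{diag}(y)$.

Apply Lemma 4 with the parameters $1/y_j$, for which the Jacobian is $|\det M|$. The expected number of shallow $k$-point ESS with $\tau\in\mathcal A$ is

$$(1+o(1))\,k^k\int_{\mathcal A}b(u)\,\psi(y)\,d\tau. \tag{10}$$

A shallow ESS with $nu\le L$ is regular, because $g_j\le2e^{-\tau_j}$ and $1/\alpha_k\le k^{Ck}$.

**Proposition 16.** *For fixed $k\ge2$, both $\mathbf ES_k$ and the expected number of regular $k$-point ESS are $(c_k+o(1))L$.*

*Proof.* In (10), assume that $\tau_k$ is the largest coordinate, and multiply by $k$. Use the variables

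$$\xi=\tau_1/L,\qquad z_j=\tau_j-\tau_1\quad(2\le j<k),\qquad x=\sum\tau_j-L,$$

so that $d\tau=L\,d\xi\,dz\,dx$. Fix $(\xi,z,x)$ and let $n\to\infty$.

If $\xi>1/k$, the point eventually leaves the domain. If $0<\xi<1/k$, it is eventually in the domain, and $y_k/y_1\to0$. Then $\psi(y)$ converges to the integrand of (9), and $b(u)\to e^{-\zeta}\zeta^k/k!$, where $\zeta=\alpha_ke^{-x}$. The integral of the last expression over $x$ is $1/k$.

The convergence is dominated. Indeed, $0<\xi\le1+|x|$, and $b(u)\le C_ke^{-|x|}$ by (1). The entries of $\Delta$ lie in $[0,1]$ and have bounded densities, and $|\det\Delta|\le1$. So Lemma 7, applied to the two smallest and the largest of the $y_j$, gives $\psi(y)\le C_k\exp(-\max_j|z_j|/(2\beta))$.

The limit of (10) divided by $L$ is thus $k^k\cdot k\cdot k^{-1}\cdot k^{-1}\int\psi\,dz=c_k$. The restriction $nu\le L$ does not change this limit. □

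### 6.3. Large supports

**Lemma 17.** *Suppose that $y_j/y_1\in[1,1+k^{-3}]$ for $j<k$ and that $0\le y_k/y_1\le k^{-3}$. Then, uniformly as $k\to\infty$,*

$$\psi(y)\ge\exp\{-(\gamma+o(1))k^{3/2}\}.$$

*Proof.* Write $\Delta_{ij}=\Gamma_{ij}/\sum_l\Gamma_{il}$, with independent Gamma$(\beta)$ variables. Let $U$ be the off-diagonal part of $(\Gamma_{ij}-\beta)_{i,j<k}$. Fix $\varepsilon>0$ and consider three independent events:

(a) $\Gamma_{ii}\in(1+\varepsilon)\gamma\sqrt k+[0,1]$ for $i<k$.

(b) $\Gamma_{kj}\in\beta/2+[0,k^{-3}]$ for $j<k$, and $\Gamma_{kk}\in(k+1)\beta/2+[0,k^{-3}]$.

(c) $\|(U+U^\top)/2\|\le(1+\varepsilon/2)\gamma\sqrt k$, $\|U\|\le C\sqrt k$, and $|\sum_{j\ne i}\Gamma_{ij}-k\beta|\le\sqrt k\log k$ for $i<k$.

Event (a) has probability at least $\exp\{-(1+\varepsilon)\gamma k^{3/2}-Ck\}$, and (b) has probability at least $k^{-Ck}$. Event (c) has probability at least $1/2$ for large $k$, by (F3) and Bernstein's inequality. Here we use that the off-diagonal entries of $(U+U^\top)/2$ have variance $\beta/2$.

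On their intersection, put $\rho_i=k\beta/\sum_l\Gamma_{il}=1+O(k^{-1/2}\log k)$ for $i<k$, and $N=k\beta(\Delta_{ij}-\Delta_{kj})_{i,j<k}$. Up to an error of norm $O(k^{-2})$,

$$N=\operatorname{diag}(\rho)\bigl(U+\operatorname{diag}(\Gamma_{ii}-\beta)\bigr)+\beta(\rho-\mathbf 1)\mathbf 1^\top+\tfrac\beta2\mathbf 1\mathbf 1^\top .$$

Since $|\rho-\mathbf 1|=O(\log k)$, every unit vector $x$ satisfies, for large $k$,

$$x^\top Nx\ge\tfrac\varepsilon2\gamma\sqrt k-C\log k-C(\log k)|\mathbf 1\cdot x|+\tfrac\beta2(\mathbf 1\cdot x)^2\ge2 .$$

The matrix with entries $(k\beta/y_1)(e_i-e_k)^\top\Delta\operatorname{diag}(y)(e_j-e_k)$ differs from $N$ by $O(1/k)$ in norm. Hence $-\Delta\operatorname{diag}(y)$ is stable.

Finally, the rows of $\Delta$ sum to 1, so $|\det\Delta|=(k\beta)^{1-k}|\det N|\ge(k\beta)^{1-k}$. As $\varepsilon$ is arbitrary, the lemma follows. □

*Proof of Theorem 3.* Part (ii) follows from Proposition 16 and Lemma 5. By Propositions 10 and 15, for $k_0\ge1$,

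$$\sum_{k>k_0}\mathbf ES_k\le o(1)+C_\varepsilon\sum_{k>k_0}\bigl(e^{-ck^{3/2}}+Le^{-(\gamma-\varepsilon)k^{3/2}}\bigr), \tag{11}$$

uniformly in $k_0$. This gives $c_k\le C_\varepsilon e^{-(\gamma-\varepsilon)k^{3/2}}$ and, together with (ii), proves (iii). Lemma 17 and (9) give the matching lower bound on $c_k$.

The right side of (11) tends to 0 when $k_0=\lceil((1+\eta)\lambda/\gamma)^{2/3}\rceil$ and $\varepsilon$ is small relative to $\eta$. This proves the upper bound in (i).

For the lower bound, let $k=\lfloor((1-\eta)\lambda/\gamma)^{2/3}\rfloor$. In (10), take

$$\tau_1\in\Bigl[\frac L{4k},\frac L{2k}\Bigr],\qquad\tau_j\in\bigl[\tau_1-\tfrac12k^{-3},\,\tau_1\bigr]\quad(2\le j<k),$$

and let $\tau_k$ range over the interval where $n\alpha_ke^{-\sum\tau_j}\in[1/2,3/4]$. This region has measure at least $Lk^{-Ck}$. In it the hyperplanes are shallow, $\tau_k-\tau_1\ge L/4$ and $b(u)\ge k^{-Ck}$. By Lemma 17, the expected number of regular $k$-point ESS is at least

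$$L\exp\{-(\gamma+o(1))k^{3/2}\}=L^{\eta-o(1)}\to\infty .$$

Lemma 5 shows that whp $K\ge k$. Since $\gamma^{-2/3}=(2\beta)^{-1/3}$, this proves (i). □

## 7. Discussion

(a) *Facets and ESS.* In [14], the mean number of two-point ESS is a fixed multiple of the mean number of edges with positive normal. For larger supports the relation depends on $F$. For normal payoffs and fixed $k$, both the ESS and the facets of the convex hull in $\mathbb R^k$ have mean number of order $L^{(k-1)/2}$. For uniform payoffs the facets number of order $L^{k-1}$, but the ESS only of order $L$. This is why uniform games have more two-point ESS than normal games and far fewer ESS in total.

(b) *Other light tails.* Theorem 1 covers the exponential, logistic and Weibull ($\alpha\ge1$) distributions, but we have not determined the exact order of $K$ for them. Formula (4) applies to all three. The class $\mathcal{EF}$ of [14] requires only $G$ to be log-concave. We do not know whether Theorem 1 extends to that class, since Lemma 6 also uses the left tail.

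(c) *Finer results.* For normal payoffs, Theorem 2 confines $K$ to a bounded number of values. We conjecture that two consecutive values suffice. To prove this, it would be enough to improve the error in Proposition 13 to a constant multiple of $k$ plus $o(k)$.
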